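\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\cc}{\mathcal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Csk}{C_{\mathrm{sk}}}
\newcommand{\src}{\mathfrak{S}}
\newcommand{\fc}{f_{\mathrm{c}}}
\newcommand{\KA}{K_{\mathrm{A}}}
\newcommand{\KB}{K_{\mathrm{B}}}

\begin{document}

\title{Secret-Key Capacity of Degraded Compound Sources with Arbitrary Marginals and Rate-Limited Public Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals observe a source with unknown statistics and use one public message to agree on a key that is hidden from an eavesdropper. For degraded compound sources, Tavangaran, Boche, and Schaefer found a single-letter capacity formula under two restrictions: the transmitter has finitely many possible marginals, and the public rate is unlimited. This work determines how far these restrictions can be removed. Once the set of states is replaced by its closure, the first one is unnecessary. The second one can be removed if each marginal is compatible with at most two receiver channels or with only one eavesdropper channel, and also if the transmitter's alphabet is binary. These numbers of channels are optimal. With three receiver channels and two eavesdropper channels, no algorithm approximates the rate-limited capacity of a degraded source to within one bit. In particular, the capacity is single-letter for all degraded sources with two states and is uncomputable for those with three.
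\end{abstract}

\section{Introduction}

Correlated observations can be turned into a Secret-Key (SK) by public discussion, as shown by Maurer~\cite{mau} and by Ahlswede and Csisz\'ar~\cite{ac}. For a known source and one public message of limited rate, the SK capacity was found by Csisz\'ar and Narayan~\cite{cn}. In the compound model, only a set of possible source distributions is known, and one protocol has to serve all of them.

Compound sources without an observation at the eavesdropper were treated in~\cite{bw}. Tavangaran, Boche, and Schaefer~\cite{tbs} added such an observation. Their main result~\cite[Theorem 3]{tbs} is a single-letter capacity formula for degraded sources with finitely many transmitter marginals and unlimited public rate. For a limited rate, they gave a single-letter lower bound. A multi-letter characterization for limited rate, again with finitely many marginals, followed in~\cite{tspb}. Boche and Jan{\ss}en~\cite{bj} allowed infinitely many marginals and quantum observations. They obtained a multi-letter formula for unlimited rate under a regularity condition, and showed that it can fail without that condition.

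The natural completion of~\cite[Theorem 3]{tbs} would be a single-letter formula for every degraded compound source and every public rate. In this work, the question is settled as follows. Every classical compound source, regular or not, is reduced to sources with one marginal. This removes the finiteness assumption from the theorem of~\cite{tbs}. A formula for every public rate is then proved for two receiver channels, for one eavesdropper channel, and for a binary transmitter alphabet. Finally, with three receiver channels and two eavesdropper channels the capacity is shown to be uncomputable, so that no computable formula covers all degraded sources.

The last result rests on two external theorems: the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky, and Vidick~\cite{bclv,bcv}, and the entropic form of Marton's conjecture, proved by Gowers, Green, Manners, and Tao~\cite{ggmt}. Uncomputability of other memoryless capacities has been shown recently; see~\cite{xiao,wyd} and the references there. The closest in method is Xiao's work on quantum capacity~\cite{xiao}. It also starts from subgroup tests, certifies non-fixed points by a coloring, and recovers a matching by varying a sampling density. The difficulty specific to the present problem is that every receiver must be better than every eavesdropper, and that only three states are available.

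Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. All proofs are collected in Section~\ref{sec:proofs}. Section~\ref{sec:con} contains concluding remarks.

\emph{Notation:} All observations and auxiliary Random Variables (RVs) take finitely many values. We put $[n]:=\{1,\dots,n\}$, and $\|f\|$ is the size of the range of $f$. Distances between distributions are in the 1-norm. Logarithms have base 2, except in arguments over a prime field $\F=\F_q$, where they have base $q$. For a finite set $T$, the unit vectors of $\F^T$ are $\one_u$, $u\in T$, and those with $u\in\Delta$ span $\F^\Delta$. The coset of $x$ modulo a subspace $E$ is $x+E$. We identify $\F^T\otimes\F^2$ with $\F^T\times\F^T$. Thus, if $W$ is a subspace of $\F^T$ and the line $\ell\subset\F^2$ is spanned by $(\alpha,\beta)$, then $W\otimes\ell=\{(\alpha w,\beta w):w\in W\}$.

\section{SK Generation Model}\label{sec:model}

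The model is that of~\cite{tbs}. A compound source $\src=\{(X_s,Y_s,Z_s)\}_{s\in\cc S}$ is a nonempty family of distributions on a finite set $\cc X\times\cc Y\times\cc Z$. We identify each state $s$ with its distribution. Alice, Bob, and Eve observe the three components of $n$ independent samples drawn from one unknown state.

\begin{defn}\label{def:ach}
In a protocol, Alice publishes $\fc(X^n)$ and computes a key $\KA\in\cc K$ from $X^n$. Bob computes $\KB\in\cc K$ from $Y^n$ and $\fc(X^n)$. A rate $R\geq0$ is achievable under the constraint $\Gamma\in(0,\infty]$ if, for each $\delta>0$ and all large $n$, some protocol satisfies
\[
\tfrac1n\log\|\fc\|<\Gamma+\delta,\qquad \tfrac1n\log|\cc K|>R-\delta,
\]
and, in every state $s$,
\[
\Pr(\KA\neq\KB)<\delta,\qquad \log|\cc K|-H(\KA|Z_s^n,\fc(X_s^n))<\delta .
\]
The left-hand side of the last inequality is the security index. The capacity $\Csk(\src,\Gamma)$ is the supremum of the achievable rates.
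\end{defn}

The supremum is itself achievable. With infinitely many marginals, limits of states have to be taken into account.

\begin{defn}
Let $\bar{\cc S}$ be the closure of $\cc S$, and let $\hat{\cc S}$ be the set of $X$-marginals of its elements. For $p\in\hat{\cc S}$, let $\cc I(p)$ be the set of states in $\bar{\cc S}$ with marginal $p$, and let $\src_p$ be the compound source with these states. The distinct laws of $(X,Y_s)$ and of $(X,Z_s)$, $s\in\cc I(p)$, are called the receiver channels and the eavesdropper channels at $p$.
\end{defn}

For two observations $P,Q$ of the same RV $X$, write $Q\preceq P$ if the law of $(X,Q)$ is obtained from that of $(X,P)$ by passing $P$ through a stochastic matrix.

\begin{defn}\label{def:deg}
The source is degraded if $Z_t\preceq Y_r$ for all $p\in\hat{\cc S}$ and all $r,t\in\cc I(p)$.
\end{defn}

Since the model specifies no joint law for different states, this is the meaning of the Markov chains $X-Y_r-Z_t$ in~\cite{tbs}. The relation $\preceq$ is preserved under limits. Hence, for finitely many marginals, passing to the closure does not change the condition, and Definition~\ref{def:deg} is the hypothesis of~\cite[Theorem 3]{tbs}.

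\section{SK Capacity Results}\label{sec:results}

The first theorem needs neither degradedness nor regularity.

\begin{thm}\label{thm:red}
For every compound source and every $\Gamma\in(0,\infty]$,
\[
\Csk(\src,\Gamma)=\inf_{p\in\hat{\cc S}}\Csk(\src_p,\Gamma).
\]
\end{thm}

\emph{Proof sketch:} A good protocol for $\src_p$, followed by hashing, serves all states whose marginal is near $p$. Finitely many such neighborhoods cover $\hat{\cc S}$, and Alice selects one of them from a few samples.\hfill$\square$

Each $\src_p$ has a single marginal. Therefore, Theorem~\ref{thm:red} carries the multi-letter characterization of~\cite{tspb} over to all compound sources. The second theorem gives single-letter formulas.

\begin{thm}\label{thm:sl}
Let $\src$ be degraded, with arbitrary sets of states and marginals.

a) If $\Gamma\geq\sup_sH(X_s|Y_s)$, in particular if $\Gamma=\infty$, then
\begin{equation}\label{eq:full}
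\Csk(\src,\Gamma)=\inf_{p\in\hat{\cc S}}\Big\{\min_{r\in\cc I(p)}I(X;Y_r)-\max_{t\in\cc I(p)}I(X;Z_t)\Big\}.
\end{equation}

b) Suppose that each $p\in\hat{\cc S}$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(i)] there are at most two receiver channels at $p$;
\item[(ii)] some observation $W$ satisfies $Z_t\preceq W\preceq Y_r$ for all $r,t\in\cc I(p)$, as is the case if there is only one eavesdropper channel at $p$;
\item[(iii)] $|\cc X|=2$.
\end{itemize}
Then, for every $\Gamma\in(0,\infty]$,
\begin{equation}\label{eq:sl}
\Csk(\src,\Gamma)=\inf_{p\in\hat{\cc S}}\sup_V\Big\{\min_{r\in\cc I(p)}I(V;Y_r)-\max_{t\in\cc I(p)}I(V;Z_t)\Big\},
\end{equation}
where $X$ has law $p$, and $V$ ranges over all RVs with $V-X-Y_sZ_s$ and $I(V;X|Y_s)\leq\Gamma$ for all $s\in\cc I(p)$.
\end{thm}

For finitely many marginals and $\Gamma=\infty$, part a) is~\cite[Theorem 3]{tbs}. An intermediate observation as in (ii) was used for wiretap channels by Ekrem and Ulukus~\cite{eu}. It need not exist, because degradation is not a lattice order~\cite{br}, and case (i) does not require it.

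The closure cannot be omitted, as the following example in the spirit of~\cite{bj} shows. In state $j\geq1$, let $X=(X',X'')$ consist of independent bits with means $\frac12$ and $\frac12+\frac1{j+2}$. For odd $j$, let $Y=X'$ and let $Z$ be constant. For even $j$, let $Y=X$ and $Z=X'$. All marginals differ, each state is degraded, and $I(X;Y)-I(X;Z)$ is bounded away from zero. However, at the uniform marginal the closure contains one state with $Y=X'$ and another with $Z=X'$. The capacity is therefore zero.

The main result is that the numbers of channels in Theorem~\ref{thm:sl}b) cannot be increased simultaneously.

\begin{thm}\label{thm:unc}
There is no algorithm that approximates $\Csk(\src,\Gamma)$ to within one bit for all inputs of the following form: $\Gamma>0$ is rational, and $\src$ is a degraded source with rational probabilities, three states, a uniform $X$ in each state, and two eavesdropper channels. The alphabets are part of the input. The same holds with any fixed number of bits in place of one.
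\end{thm}

\emph{Proof sketch:} The symbol $X$ is a vector, and each observation erases a random subspace. The three receivers erase along three lines of a plane. The first eavesdropper erases the whole plane, which forces an optimal protocol to be almost linear and to treat all lines alike. The second eavesdropper can then use further lines for tests while remaining degraded. These tests force the protocol to describe permutations of the $n$ time indices that pass a given subgroup test.\hfill$\square$

For finitely many states, the support lemma~\cite{ck} bounds the alphabet of $V$, and the right-hand side of~\eqref{eq:sl} is computable. It is also achievable, as the proof will show. Consequently, it is strictly below the capacity of some degraded source with three states. No other expression that can be evaluated effectively, with any number of letters or auxiliary RVs, gives the capacity of all such sources.

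\section{Proofs}\label{sec:proofs}

Subsection~\ref{ssc:pre} records known results. Subsection~\ref{ssc:cod} contains the coding and converse lemmas, and Subsection~\ref{ssc:str} contains three structural lemmas for Theorem~\ref{thm:unc}. The theorems are proved in Subsection~\ref{ssc:main}.

\subsection{Preliminaries}\label{ssc:pre}

\begin{lem}[{\cite[Theorems 7.3 and 7.4]{bclv}, \cite[Theorem 2.31]{bcv}}]\label{lem:test}
From a Turing machine one can compute words $w_1,\dots,w_J$ in a finitely generated free group and a family $\cc F$ of subsets of $[J]$ with the following property. Call a point $x$ of a finite action of the group accepted if $\{j:w_jx=x\}\in\cc F$. If the machine halts, then all points of some nonempty finite action are accepted. Otherwise, there is $\eta>0$ such that in every finite action at least a fraction $\eta$ of the points is not accepted.
\end{lem}

In the terminology of~\cite{bclv}, a point is accepted if its stabilizer passes every challenge of positive weight; see also~\cite[Proposition 2]{xiao}.

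For RVs $\xi,\zeta$ in $\F^T$, the Ruzsa distance is $d[\xi;\zeta]:=H(\xi'-\zeta')-\frac12H(\xi)-\frac12H(\zeta)$, where $\xi',\zeta'$ are independent copies. Let $U_\Lambda$ be uniform on $\Lambda$.

\begin{lem}[{\cite[Theorem 1.3]{ggmt}}]\label{lem:pfr}
There is an absolute integer $c_0\geq1$ such that, for every prime $q$ and every RV $\zeta$ in $\F_q^T$, some subspace $\Lambda$ satisfies $d[\zeta;U_\Lambda]\leq c_0q^3d[\zeta;\zeta]$.
\end{lem}

Two elementary facts will also be used. First, let $Q\preceq P$ be observations of $X$, and let $V'-V-X-PQ$. Then
\begin{equation}\label{eq:mono}
I(V';P)-I(V';Q)\leq I(V;P)-I(V;Q).
\end{equation}
Indeed, we may assume $X-P-Q$, and the two sides are then $I(V';P|Q)$ and $I(V;P|Q)$.

Second, let $\psi$ be a function on the subsets of a finite disjoint union $\cc A\cup\cc B$. Let $\Delta=\Delta(\sigma,\tau)$ contain the elements of $\cc A$ with probability $\sigma$ and those of $\cc B$ with probability $\tau$, all independently. Put $f(\sigma,\tau):=\E\psi(\Delta)$. For $u\neq v$ and $\Delta':=\Delta-\{u,v\}$, let
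\[
\partial_{uv}:=\psi(\Delta'\cup\{u,v\})-\psi(\Delta'\cup\{u\})-\psi(\Delta'\cup\{v\})+\psi(\Delta').
\]
Since the expectation is affine in each single inclusion probability, differentiation gives
\begin{equation}\label{eq:hess}
f_{\sigma\sigma}=\sum_{u\neq v\in\cc A}\E\partial_{uv},\qquad
f_{\sigma\tau}=\sum_{u\in\cc A,v\in\cc B}\E\partial_{uv},\qquad
f_{\tau\tau}=\sum_{u\neq v\in\cc B}\E\partial_{uv},
\end{equation}
with sums over ordered pairs. If $\psi$ is supermodular, then $f$ is therefore convex in each variable. If also $\psi(\emptyset)=0$, it follows that
\begin{equation}\label{eq:bil}
f(\sigma,\tau)\leq\sigma\tau f(1,1)+\sigma(1-\tau)f(1,0)+(1-\sigma)\tau f(0,1).
\end{equation}

\subsection{Coding and Converse Lemmas}\label{ssc:cod}

The first lemma is the usual combination of universal binning and privacy amplification, stated for arbitrary marginals.

\begin{lem}\label{lem:code}
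Let $\src$ be any compound source, and let $U=u(X^k)$ and $V=v(X^k)$. Suppose that
\[
\alpha>\sup_sH(V|U,Y_s^k),\qquad \beta<\inf_sH(V|U,Z_s^k),\qquad 0\leq kR\leq\beta-\alpha .
\]
Then there are protocols with $|\cc K|=2^{\lfloor nR\rfloor}$ and public rate at most $(\alpha+\log\|u\|)/k+o(1)$, whose error probability and security index tend to zero uniformly in $s$.
\end{lem}

\begin{proof}
Use $N=\lfloor n/k\rfloor$ blocks, and put $B=(U,Y^k)$ and $D=(U,Z^k)$. Let $F$ and $G$ be independent uniformly random functions of $V^N$ with $\lceil N\alpha\rceil$ and $\lfloor nR\rfloor$ output bits. Alice publishes $U^N$ and $F(V^N)$, and her key is $G(V^N)$. Bob selects a sequence with the announced value of $F$ whose empirical conditional entropy $\hat H(\cdot|B^N)$ is least, and applies $G$ to it.

By Hoeffding's inequality and the uniform continuity of entropy, there is $\eta>0$ such that
\[
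\hat H(V^N|B^N)\leq\alpha-\eta,\qquad \hat H(V^N|D^N)\geq\beta+\eta,
\]
except with exponentially small probability. All exponents here are uniform in $s$. Given $B^N$, at most $\mathrm{poly}(N)2^{N(\alpha-\eta)}$ sequences satisfy the first inequality. Hence the error probability, averaged over $F$, is exponentially small. The second inequality implies $\Pr(V^N=v^N|D^N=d^N)\leq2^{-N(\beta+\eta)}$ for the pairs satisfying it, whereas $(F,G)$ has at most $N\beta+O(1)$ output bits. By the leftover hash lemma~\cite{ren}, the law of $(F(V^N),G(V^N),D^N)$ is, on average, exponentially close to that of uniform bits independent of $D^N$.

Choose polynomially many states that approximate every state within $n^{-3}$. By Markov's inequality and a union bound, one pair $(F,G)$ makes the error probability and this distance exponentially small for all chosen states. For an arbitrary state, both are then $O(n^{-2})$. The continuity of conditional entropy gives a security index $O(n^{-1})$.
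\end{proof}

\begin{lem}\label{lem:conv}
Let $\src$ be degraded with one marginal, and let $R$ be achievable under $\Gamma$. Then there are functions $V$ of $X^n$ such that, uniformly in all states $r,t$,
\begin{equation}\label{eq:conv}
H(V|Y_r^n)\leq n\Gamma+o(n),\qquad H(V|Z_t^n)-H(V|Y_r^n)\geq nR-o(n).
\end{equation}
\end{lem}

\begin{proof}
Take protocols with $\delta\to0$, and put $V=(\fc,\KA)$. The security condition gives $\log|\cc K|\leq n\log|\cc X|+\delta$. By Fano's inequality, $H(V|Y_r^n)=H(\fc|Y_r^n)+o(n)$, which proves the first claim. Moreover, $H(V|Z_t^n)\geq H(\fc|Z_t^n)+\log|\cc K|-\delta$, and $H(\fc|Z_t^n)\geq H(\fc|Y_r^n)$ by degradedness.
\end{proof}

\subsection{Structural Lemmas}\label{ssc:str}

Subgroup tests are first rewritten as rules about paths.

\begin{defn}
A rule system consists of a finite set $\cc D$ of tags, partitioned into $m\geq1$ nonempty groups, and finitely many rules. A route is a nonempty sequence of tags from pairwise different groups, each marked forward or backward. A rule is a route that is declared either forbidden or closed.

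A tagged graph is a directed multigraph, with loops allowed, whose edges carry tags. A walk follows a route if it traverses edges with the listed tags in the listed directions. Such a walk violates the rule if the route is forbidden, or if it is closed and the walk ends away from its start. The defect of the graph is the number of violating walks, summed over the rules, plus
\[
\sum_{\text{vertices}}\ \sum_{\text{groups}}\big(|\text{out-degree}-1|+|\text{in-degree}-1|\big),
\]
where the degrees count the edges of the given group.
\end{defn}

\begin{lem}\label{lem:rule}
From a Turing machine one can compute a rule system with the following property. If the machine halts, some nonempty tagged graph has defect zero. Otherwise, there is $\eta>0$ such that every tagged graph on $n$ vertices has defect at least $\eta n$.
\end{lem}

\begin{proof}
Take the data of Lemma~\ref{lem:test}. We may assume that $J\geq1$ and that no word is empty. A label is a pair $(I,c)$ with $I\subset[J]$ and a color $c\in[2J+1]$. Introduce a main group for each generator. For each occurrence of a generator or its inverse in a word, introduce a separate copy group of that generator. A tag consists of a group, a label for the tail, and a label for the head. The rules are as follows.
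\begin{enumerate}
\item Forbid each one-step route whose tag contains a label with $I\notin\cc F$. Forbid each two-step route whose tags assign different labels to the middle vertex.
\item Close each route that goes forward in a copy group and then backward in the corresponding main group.
\item Consider each route that spells $w_j$ through its own copy groups, in the order in which the symbols act and going backward for inverses. Let $(I,c)$ and $(I',c')$ be its labels at the start and at the end. Close the route if $j\in I$. Forbid it if $j\notin I$ and $c=c'$.
\end{enumerate}

Suppose that all points of a finite action are accepted. The graph joining $x$ to $w_jx$ whenever these differ has degree at most $2J$, so it has a proper coloring with $2J+1$ colors. Label $x$ by $\{j:w_jx=x\}$ and its color. In each group, draw the edges of the corresponding generator and tag them with the labels of their ends. The defect is zero.

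Conversely, take a tagged graph with defect $D$. Delete every edge that shares its tail or its head with another edge of its group. At most $2D$ edges are deleted. Each group is now a partial injection that misses $O(D)$ points. Extend the main groups to permutations, which defines an action. The degrees are bounded. Thus, for all but $O(D)$ vertices $x$, the ball of radius $\max_j|w_j|+2$ around $x$ has no vertex with a missing edge and meets no violating walk.

Near such an $x$, rule 1 gives each vertex a single label, with $I\in\cc F$; here we use that there are at least two groups. By rule 2, the copy groups agree with the action. By rule 3, the label $(I,c)$ of $x$ satisfies $I=\{j:w_jx=x\}$. Hence all but $O(D)$ points are accepted, and Lemma~\ref{lem:test} applies.
\end{proof}

The next lemma replaces entropies by dimensions. Its first step is the entropic Balog--Szemer\'edi--Gowers argument of Tao~\cite{tao}. Put $c_q:=4c_0q^3+2$.

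\begin{lem}\label{lem:lin}
Let $\Xi=(\xi,\zeta)$ be an RV in $\F_q^T\times\F_q^T$, and put $\nu=\xi-\zeta$ and $\gamma:=I(\xi;\zeta)+I(\xi;\nu)+I(\zeta;\nu)$. There is a random subspace $\Lambda$ of $\F_q^T$ such that every subspace $E$ of $\F_q^T\times\F_q^T$ satisfies
\[
\big|H(\Xi\,|\,\Xi+E)-\E\dim\big((\Lambda\times\Lambda)\cap E\big)\big|\leq c_q\gamma .
\]
\end{lem}

\begin{proof}
For any RV $\chi$ in a vector space over $\F_q$ and any subspace $L$, define the nonnegative numbers
\[
a(\chi,L):=H(\chi+L),\qquad b(\chi,L):=\dim L-H(\chi\,|\,\chi+L).
\]
Then $b-a=\dim L-H(\chi)$ and $a+b=2d[\chi;U_L]$. For every subspace $E$,
\begin{equation}\label{eq:ab}
-b(\chi,L)\leq H(\chi\,|\,\chi+E)-\dim(L\cap E)\leq a(\chi,L).
\end{equation}
The upper bound follows by revealing $\chi+L$. For the lower bound, condition on $\chi+(L\cap E)$ instead of $\chi+E$, and note that this coset has entropy at most $\dim L-\dim(L\cap E)$ given $\chi+L$.

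Denote the three terms of $\gamma$ by $I_1,I_2,I_3$, and let $h=H(\Xi)$. Any two of $\xi,\zeta,\nu$ determine $\Xi$, so that
\begin{equation}\label{eq:nu}
2H(\nu)-h=I_2+I_3-I_1 .
\end{equation}
Let $(\xi_1,\zeta_1)$ and $(\xi_2,\zeta_2)$ be conditionally independent copies of $\Xi$ given $\nu$. Their joint entropy is $2h-H(\nu)$. Each of the pairs $(\xi_1,\xi_2)$ and $(\zeta_1,\zeta_2)$ determines $\xi_1-\xi_2=\zeta_1-\zeta_2$. Submodularity gives
\[
2h-H(\nu)+H(\zeta_1-\zeta_2)\leq2H(\xi)+2H(\zeta)=2h+2I_1 .
\]
If $\zeta_z$ denotes $\zeta$ conditioned on $\nu=z$, then the average of $d[\zeta_z;\zeta_z]$ is therefore
\[
H(\zeta_1-\zeta_2|\nu)-H(\zeta|\nu)\leq2H(\nu)-h+2I_1=\gamma .
\]
Let $\Lambda_z$ be the subspace that Lemma~\ref{lem:pfr} gives for $\zeta_z$. The averages $a$ and $b$ of $a(\zeta_z,\Lambda_z)$ and $b(\zeta_z,\Lambda_z)$ satisfy $a+b\leq2c_0q^3\gamma$.

Now choose $\theta$ such that $(\theta,\zeta)$ has the law of $(\nu,\zeta)$ and $\theta-\zeta-\xi$ is a Markov chain. Then $I(\theta;\Xi)=I_3$. Put $\Lambda=\Lambda_\theta$. Given $\theta$, the pair $(\xi,\zeta+\Lambda)$ determines $\nu+\Lambda$. Hence
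\[
H(\nu+\Lambda|\theta)\leq H(\nu)-H(\zeta|\xi,\zeta+\Lambda,\theta)
\leq H(\nu)-H(\zeta|\xi)+I_3+a=I_2+I_3+a .
\]
Let $a'$ and $b'$ be the averages of $a(\Xi,\Lambda\times\Lambda)$ and $b(\Xi,\Lambda\times\Lambda)$ under the conditional laws given $\theta$. The last inequality gives $a'\leq2a+I_2+I_3$. Since $\E\dim\Lambda=b-a+H(\zeta|\nu)$, it follows from~\eqref{eq:nu} that
\[
b'-a'=2\E\dim\Lambda-(h-I_3)=2(b-a)+I_1-I_2 .
\]
Thus $a'\leq2a+\gamma$ and $b'\leq2b+\gamma$. Apply~\eqref{eq:ab} to $\Xi$ given $\theta$, and average. Removing the conditioning on $\theta$ changes $H(\Xi\,|\,\Xi+E,\theta)$ by at most $I_3$. The total error is at most $2(a+b)+2\gamma\leq c_q\gamma$.
\end{proof}

A matching space in $\F^{\cc A\cup\cc B}$ is a space spanned by vectors $\one_u+\lambda\one_v$ with pairwise disjoint supports, where $u\in\cc A$, $v\in\cc B$, and $\lambda\neq0$. These vectors are called its links.

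\begin{lem}\label{lem:match}
For each $n$, let $\cc A,\cc B$ be random disjoint sets with $|\cc A\cup\cc B|\leq Cn$, and let $\Lambda$ be a random subspace of $\F^{\cc A\cup\cc B}$. Put $f(\sigma,\tau):=\frac1n\E\dim(\Lambda\cap\F^{\Delta(\sigma,\tau)})$. Suppose that, for fixed $m>0$ and $\rho\in[\frac12,1)$,
\[
f(1,0)=o(1),\quad f(0,1)=o(1),\quad f(1,1)\leq m+o(1),\quad f(\rho,\rho)\geq\rho^2m-o(1).
\]
Then, for each $\delta\in(0,\frac13)$, there is a random matching space $M$ in $\F^{\cc A\cup\cc B}$ with
\[
\E\dim M\geq(1-2\delta)^2mn-o(n),\qquad \E\dim\big(M/(M\cap\Lambda)\big)\leq2\delta Cn .
\]
\end{lem}

\begin{proof}
The function $\psi(\Delta)=\dim(\Lambda\cap\F^\Delta)$ is supermodular. By~\eqref{eq:bil}, there are $\epsilon_n\to0$ such that $m\sigma\tau-f+\epsilon_n\geq0$ on $[0,1]^2$. This function is concave in each variable and is $o(1)$ at $(\rho,\rho)$. A nonnegative concave function on $[0,1]$ is at most $1/(1-\rho)$ times its value at $\rho$. Applying this in both variables shows that $f\to m\sigma\tau$ uniformly.

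Let $(\sigma,\tau)$ be uniform on $[\delta,2\delta]^2$. The average of $f_{\sigma\tau}$ is a mixed difference quotient of $f$, so it tends to $m$. By convexity,
\[
f_\sigma(2\delta,\tau)-f_\sigma(\delta,\tau)\leq\frac{f(3\delta,\tau)-f(2\delta,\tau)-f(\delta,\tau)+f(0,\tau)}{\delta}\to0
\]
uniformly. Hence the average of $f_{\sigma\sigma}$ tends to zero, and so does that of $f_{\tau\tau}$.

Call $u,v\notin\Delta$ parallel if $\one_u$ and $\one_v$ are nonzero and proportional modulo $\Lambda+\F^\Delta$. Note that $\psi(\Delta)$ is $|\Delta|$ minus the rank of $\{\one_u:u\in\Delta\}$ modulo $\Lambda$. Therefore, for distinct $u,v\notin\Delta$, the difference $\partial_{uv}$ is one if they are parallel and zero otherwise. Let a parallel class contain $i$ elements of $\cc A$ and $j$ elements of $\cc B$. The integer $ij-i(i-1)-j(j-1)$ is at most $(i+j)-(i+j)^2/4\leq1$, and it is at most zero if $ij=0$. The event $u,v\notin\Delta$ is independent of $\partial_{uv}$. Thus, by~\eqref{eq:hess}, the expected number of classes meeting both $\cc A$ and $\cc B$ is at least
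\[
n\big[(1-\sigma)(1-\tau)f_{\sigma\tau}-(1-\sigma)^2f_{\sigma\sigma}-(1-\tau)^2f_{\tau\tau}\big].
\]
The average of this expression is at least $(1-2\delta)^2mn-o(n)$. From each such class, choose one link that lies in $\Lambda+\F^\Delta$. These links span a space $M$ with $\dim(M/(M\cap\Lambda))\leq|\Delta|$.
\end{proof}

\subsection{Proof of Main Results}\label{ssc:main}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For a fixed protocol, the error probability and the security index are continuous in the state. Every rate achievable for $\src$ is therefore achievable for $\bar{\cc S}$, and hence for each $\src_p$.

Conversely, let $0<R<\inf_p\Csk(\src_p,\Gamma)$ and $0<\delta<R/3$. For each $p$, take a sufficiently good protocol for $\src_p$, of length $k$, and put $U=u(X^k):=\fc(X^k)$ and $V=(U,\KA)$. By Fano's inequality, we may assume that
\[
\log\|u\|<k(\Gamma+\delta),\qquad H(V|U,Y_s^k)<k\delta,\qquad H(V|U,Z_s^k)>k(R-\delta)
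\]
for all $s\in\cc I(p)$. These conditions are open and $\bar{\cc S}$ is compact. Hence there is $\epsilon_p>0$ such that they hold on the compact set of all states in $\bar{\cc S}$ whose marginal is within $2\epsilon_p$ of $p$. For this set, Lemma~\ref{lem:code} gives protocols with key rate $R-3\delta$ and public rate at most $\Gamma+2\delta+o(1)$.

Cover $\hat{\cc S}$ by finitely many open balls with centers $p_j$ and radii $\epsilon_{p_j}$. Alice computes the type of her first $\lceil\sqrt n\rceil$ samples. She announces the least $j$ for which this type is within $\frac32\epsilon_{p_j}$ of $p_j$, or $j=1$ if there is none. The $j$th protocol is then run on the remaining samples. Except with probability $2^{-\Omega(\sqrt n)}$, the type is within $\frac12\min_j\epsilon_{p_j}$ of the true marginal, and in that case the chosen protocol covers the true state.

The two sets of samples are independent, and all the protocols have the same key alphabet. Thus the error probability and the security index are averages, over $j$, of those of the individual protocols. Wrong choices contribute $O(n)2^{-\Omega(\sqrt n)}$. Since $\delta$ is arbitrary, $R$ is achievable.
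\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
By Theorem~\ref{thm:red}, it suffices to treat $\src_p$ for a fixed $p$. For a function $V$ of $X^n$, the two quantities in~\eqref{eq:conv} are $I(V;X^n)-I(V;Y_r^n)$ and $I(V;Y_r^n)-I(V;Z_t^n)$.

\emph{Part a)} Achievability follows from Lemma~\ref{lem:code} with $k=1$, constant $U$, and $V=X$. For the converse, Lemma~\ref{lem:conv} and~\eqref{eq:mono}, applied to blocks, give $R\leq I(X;Y_r)-I(X;Z_t)$ for all $r,t$.

\emph{Part b)} Fix an admissible $V$ and $\epsilon>0$. By the covering lemma~\cite{ck}, for large $k$ there is a function $\tilde V\in\cc V^k$ of $X^k$ with the following properties. It takes at most $2^{k(I(V;X)+\epsilon)}$ values, and for $J$ uniform on $[k]$ the law of $(X_J,\tilde V_J)$ is within $\epsilon$ of that of $(X,V)$. Subadditivity gives
\begin{align*}
H(\tilde V|Y_r^k)&\leq H(\tilde V)-k\big[H(Y_r)-H(Y_{r,J}|\tilde V_J)\big]\leq k\big[I(V;X)-I(V;Y_r)+\epsilon'\big],\\
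H(\tilde V|Z_t^k)&\geq k\big[H(X|Z_t)-H(X_J|\tilde V_J,Z_{t,J})\big]\geq k\big[I(V;X)-I(V;Z_t)-\epsilon'\big],
\end{align*}
where $\epsilon'\to0$ as $\epsilon\to0$, uniformly in $r,t$. Lemma~\ref{lem:code}, with constant $U$, now shows that the right-hand side of~\eqref{eq:sl} is achievable. None of (i)--(iii) was used here.

For the converse, let $V$ be given by Lemma~\ref{lem:conv}. For observations $A,B$ and $Q\preceq P$, generated memorylessly from $X^n$, put
\[
V_i:=(V,A^{i-1},B_{i+1}^n),\qquad D_{P,Q}(A,B):=\sum_{i=1}^n\big[I(V_i;P_i)-I(V_i;Q_i)\big].
\]
By~\eqref{eq:mono}, $D_{P,Q}$ is nondecreasing in $A$ and in $B$ with respect to $\preceq$. Replace $Q_i$ by $P_i$ one position at a time, starting from the left or from the right. This telescoping argument of Csisz\'ar and K\"orner~\cite{ck} gives
\begin{equation}\label{eq:tel}
I(V;P^n)-I(V;Q^n)=D_{P,Q}(P,Q)=D_{P,Q}(Q,P).
\end{equation}

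In case (i), let $A$ and $B$ be the two receiver observations, which may coincide. In case (ii), let $(A,B)=(X,W)$. In both cases, for all $r,t$, the pair $(A,B)$ is componentwise above $(Y_r,Z_t)$ or $(Z_t,Y_r)$. It is also componentwise below $(X,Y_r)$ or $(Y_r,X)$. Let $V^*=(J,V_J)$, with $J$ uniform on $[n]$, and take $X=X_J$. Then $V^*-X-Y_sZ_s$, and~\eqref{eq:tel} yields
\begin{align*}
I(V;Y_r^n)-I(V;Z_t^n)&\leq D_{Y_r,Z_t}(A,B)=n\big[I(V^*;Y_r)-I(V^*;Z_t)\big],\\
I(V;X^n)-I(V;Y_r^n)&\geq D_{X,Y_r}(A,B)=nI(V^*;X|Y_r).
\end{align*}
Thus $V^*$ has value at least $R-o(1)$ in~\eqref{eq:sl} and exceeds the constraint by at most $o(1)$. Passing $V^*$ through an erasure channel multiplies all these mutual informations by the same factor. An erasure probability $o(1)$ therefore restores the constraint.

In case (iii), let $\cc X=\{0,1\}$ and $\psi_P(\lambda):=\E\max\{\Pr(X=1|P)-\lambda,0\}$. By Blackwell's theorem~\cite{bla}, $Q\preceq P$ if and only if $\psi_Q\leq\psi_P$. Take a finite subset of $\cc I(p)$. The maximum of $\psi_{Z_t}$ over this subset is convex and piecewise linear. It equals $p(1)-\lambda$ for $\lambda\leq0$ and vanishes for $\lambda\geq1$. The jumps of its slope form a distribution on $[0,1]$ with finite support and mean $p(1)$. This is the posterior distribution of an observation $W$, which satisfies (ii) for the subset.

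Finally, $I(V^*;Y_s)$ and $I(V^*;Z_s)$ are uniformly continuous on $\cc I(p)$, with a modulus that does not depend on $V^*$. Applying case (ii) to increasingly fine finite nets of $\cc I(p)$, and erasing as before, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
From a rule system, we construct a source $\src$ and numbers $\Gamma,R$ in part a). Part b) shows that a graph of defect zero implies $\Csk(\src,\Gamma)\geq R$. Part c) shows that this inequality implies the existence of graphs with arbitrarily small defect per vertex. Part d) draws the conclusion.

\emph{Part a) The source.} Let $g$ be the number of rules plus $|\cc D|+5$. Choose a prime $q\geq g$ and distinct lines $\ell_1,\dots,\ell_g$ in $\F^2=\F_q^2$, the first three being spanned by $(1,0)$, $(0,1)$, and $(1,1)$. Define $\rho$ by
\begin{equation}\label{eq:rho}
\frac{1-\rho}{\rho}=\frac1{48c_q}.
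\end{equation}
The set of ports is $\cc P:=\{\mathrm{out},\mathrm{in}\}\times\cc D\times\mathbb Z_g\times\mathbb Z_g$. The second entry of a port is its tag. For $a,b\in\mathbb Z_g$, let
\[
T(a,b):=\{(\mathrm{out},d,a,b'):d\in\cc D,\ b'\in\mathbb Z_g\}\cup\{(\mathrm{in},d,a',b):d\in\cc D,\ a'\in\mathbb Z_g\}.
\]
Choose $(a,b)$ uniformly and put $T=T(a,b)$. The sets $T_h:=T(a+h,b+h)$, $h\in[g]$, partition $\cc P$. Each of them has the law of $T$ and has $2g|\cc D|$ elements.

Given $T$, define random subspaces $W_1,\dots,W_g$ of $\F^T$. The first three have the law of $\F^S$, where $S$ keeps each port of $T$ independently with probability $\rho$. The others, called tests, are as follows. All ports mentioned belong to $T$.
\begin{itemize}
\item \emph{Degree tests.} The space $W_4$ is spanned by the unit vectors of all in-ports and by $\one_u+\one_{u'}$. Here $\{u,u'\}$ is uniform among the pairs of distinct out-ports whose tags lie in a common group. The space $W_5$ is defined in the same way with in and out exchanged.
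\item \emph{Tag tests.} For each tag $d$, take the span of the unit vectors of the out-ports with tag $d$ and of the in-ports with tags other than $d$.
\item \emph{Rule tests.} For each rule, with $L$ steps, choose ports $u_j,v_j$ with the tag of step $j$, independently and uniformly. For a forward step, $u_j$ is an out-port and $v_j$ an in-port. For a backward step it is the reverse. Take the span of
\[
\one_{u_1},\qquad \one_{v_j}+\one_{u_{j+1}}\quad(1\leq j<L),\qquad \one_{v_L}.
\]
If the rule is closed, a fair coin removes either the first or the last of these vectors.
\end{itemize}

Let $X$ be uniform on $(\F^{\cc P}\otimes\F^2)\oplus\Pi$, where $\Pi$ is a padding space. An observation erases a random subspace $E$, independent of $X$, if it equals the coset $X+E$. This coset also reveals $E$. The observations are defined by
\begin{align*}
Y_r&\ \text{ erases }\ \F^S\otimes\ell_r,\qquad r=1,2,3,\\
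Z_1&\ \text{ erases }\ \F^T\otimes\F^2,\\
Z_2&\ \text{ erases }\ \textstyle\bigoplus_{h=1}^gW_h\otimes\ell_h,\quad\text{where $W_h$ is built from $T_h$}.
\end{align*}
Put $\mu_1:=2m$ and $\mu_2:=3\rho^2m$, and let $\kappa_t$ be the expected dimension erased by $Z_t$. We let the eavesdropper with the smaller value of $\kappa_t-\mu_t$ also erase $\Pi$, with a rational probability. This probability and $\dim\Pi$ are chosen so that afterwards $\kappa_1-\mu_1=\kappa_2-\mu_2$. Set
\[
\Gamma:=\rho|T|-\rho^2m>0,\qquad R:=\kappa_t-\mu_t-\Gamma .
\]
Since $\kappa_2\geq3\rho|T|$, we have $R\geq2\Gamma$.

If two random subspaces can be coupled so that $E\subset E'$, then $X+E'\preceq X+E$. Hence $Z_1\preceq Y_r$. Also $Z_2\preceq Y_r$, by identifying $\F^S\otimes\ell_r$ with the $r$th summand. The three states $(Y_1,Z_1)$, $(Y_2,Z_2)$, $(Y_3,Z_2)$, each with $X-Y-Z$, therefore form a source of the required kind. Its probabilities are rational, and it can be computed from the rule system.

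For block length $n$, boldface symbols such as $\mathbf T\subset[n]\times\cc P$ and $\mathbf W_h\subset\F^{\mathbf T}$ denote unions or direct sums of independent copies at the $n$ positions. For a function $V$ of $X^n$ and a fixed subspace $E$, let
\[
\varphi(E):=H(X^n|V,X^n+E).
\]
Then $\varphi(0)=0$ and $\varphi$ is nondecreasing. Submodularity of entropy gives
\begin{equation}\label{eq:super}
\varphi(E+E')+\varphi(E\cap E')\geq\varphi(E)+\varphi(E').
\end{equation}
For a random subspace, put $e(E):=\frac1n\E\varphi(E)$. Write $e(Y_r)$ and $e(Z_t)$ for the values at the subspaces erased by $Y_r^n$ and $Z_t^n$. By the chain rule,
\begin{equation}\label{eq:He}
\tfrac1nH(V|Y_r^n)=\rho|T|-e(Y_r),\qquad \tfrac1nH(V|Z_t^n)=\kappa_t-e(Z_t).
\end{equation}

\emph{Part b) From a graph to a protocol.} Take a tagged graph on $[n]$ with defect zero. It has $mn$ edges. For each edge $i\to j$ with tag $d$ and each $(a,b)\in\mathbb Z_g^2$, form the link
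\[
\one_{(i,(\mathrm{out},d,a,b))}+\one_{(j,(\mathrm{in},d,a,b))}.
\]
These links span a matching space $M$. Let $V=X^n+(M\otimes\F^2)$, so that $\varphi(E)=\dim(E\cap(M\otimes\F^2))$. Padding does not affect this dimension.

Exactly one link of each edge is supported in $\mathbf T$, namely the one whose $a$ was drawn at the tail and whose $b$ was drawn at the head. Consequently,
\[
e(Y_r)=\rho^2m,\qquad e(Z_1)=2m .
\]

Next, $M\cap\mathbf W_h=0$ for every test. An element of this intersection is a combination of links supported in $\mathbf T$, one for each edge. For a degree test, a nonzero element would use two edges of one group with a common tail or a common head. For a tag test, it would use a link whose ports have different tags. Neither exists.

For a rule test, suppose that the element uses an edge for step $j<L$. Its port $v_j$ occurs only in the spanning vector $\one_{v_j}+\one_{u_{j+1}}$ at that position. So the element also uses an edge for step $j+1$ that starts there. The same argument works backward. We obtain a walk that follows the route, with $\one_{u_1}$ present at its start and $\one_{v_L}$ present at its end. A forbidden route has no such walk. For a closed route the two ends coincide, but only one of the two vectors is present there.

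Now consider an element of $M\otimes\F^2$ in the subspace erased by $Z_2^n$. If a link has its ports in $\mathbf T_h$ and $\mathbf T_{h'}$, then its coefficient lies in $\ell_h\cap\ell_{h'}$, which is zero unless $h=h'$. The intersection is therefore $\bigoplus_h(M\cap\mathbf W_h)\otimes\ell_h$, and $e(Z_2)=3\rho^2m$. By~\eqref{eq:He},
\[
H(V|Y_r^n)=n\Gamma,\qquad H(V|Z_t^n)=n(\Gamma+R)
\]
for all $r,t$. Lemma~\ref{lem:code}, with constant $U$, gives $\Csk(\src,\Gamma)\geq R$.

\emph{Part c) From protocols to graphs.} Suppose that $\Csk(\src,\Gamma)\geq R$, and take $V$ from Lemma~\ref{lem:conv}. By~\eqref{eq:He}, for all $r,t$,
\begin{equation}\label{eq:con}
e(Y_r)\geq\rho^2m-o(1),\qquad e(Z_t)-e(Y_r)\leq\mu_t-\rho^2m+o(1).
\end{equation}
Monotonicity and~\eqref{eq:super} give
\[
e(Z_2)\geq e(Y_1)+e(Y_2)+e(Y_3)+\sum_{h\geq4}e(\mathbf W_h\otimes\ell_h).
\]
Compare this with~\eqref{eq:con} for $t=2$ and $r=1$. It follows that $e(Y_2)\to\rho^2m$ and that every term of the last sum tends to zero. Using also $t=1$ and $r=2$, we obtain
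\begin{equation}\label{eq:zero}
e(\mathbf W_h\otimes\ell_h)=o(1)\quad(h\geq4),\qquad e(\F^{\mathbf T}\otimes\F^2)\leq2m+o(1).
\end{equation}

Condition on $\mathbf T$, $V$, and $X^n+(\F^{\mathbf T}\otimes\F^2)$. What remains unknown about $X^n$ is its pair $(\xi,\zeta)$ of coordinate vectors on $\mathbf T$. Apply Lemma~\ref{lem:lin} to the conditional law of this pair. Its cosets modulo $\F^{\mathbf T}\otimes\ell_r$, for $r=1,2,3$, are equivalent to $\zeta$, $\xi$, and $\xi-\zeta$. Since
\[
\gamma=2\big[H(\xi)+H(\zeta)+H(\xi-\zeta)\big]-3H(\xi,\zeta),
\]
the average of $\gamma/n$ over the conditioning is
\begin{equation}\label{eq:gam}
\gamma_n:=3e(\F^{\mathbf T}\otimes\F^2)-2\sum_{r=1}^3e(\F^{\mathbf T}\otimes\ell_r)\geq0 .
\end{equation}
We obtain a random subspace $\Lambda\subset\F^{\mathbf T}$ such that
\begin{equation}\label{eq:lin}
\big|e(\mathbf W\otimes\ell)-\tfrac1n\E\dim(\Lambda\cap\mathbf W)\big|\leq c_q\gamma_n,\qquad
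\big|e(\F^{\mathbf T}\otimes\F^2)-\tfrac2n\E\dim\Lambda\big|\leq c_q\gamma_n .
\end{equation}
This holds for every line $\ell$ and every $\mathbf W\subset\F^{\mathbf T}$ generated from $\mathbf T$ by fresh randomness.

We claim that $\gamma_n\to0$. Let $\cc A$ and $\cc B$ be the out-ports and in-ports of $\mathbf T$, and put $f_r(\sigma,\tau):=e(\F^{\Delta(\sigma,\tau)}\otimes\ell_r)$ for $r=1,2,3$. We have $\F^{\cc A}\subset\mathbf W_5$ and $\F^{\cc B}\subset\mathbf W_4$. Using~\eqref{eq:lin} twice to change the line, and then~\eqref{eq:zero}, gives
\[
f_r(1,0),\ f_r(0,1)\leq2c_q\gamma_n+o(1).
\]
Also $f_r(\rho,\rho)=e(Y_r)\geq\rho^2m-o(1)$. By~\eqref{eq:super}, inequality~\eqref{eq:bil} applies to $f_r$. Together with~\eqref{eq:rho}, it yields
\[
f_r(1,1)\geq m-\frac{1-\rho}{\rho}\,4c_q\gamma_n-o(1)=m-\frac{\gamma_n}{12}-o(1).
\]
Substituting this and~\eqref{eq:zero} into~\eqref{eq:gam} gives $\gamma_n\leq\gamma_n/2+o(1)$, which proves the claim.

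By~\eqref{eq:con}, \eqref{eq:zero}, and~\eqref{eq:lin}, the subspace $\Lambda$ now satisfies the assumptions of Lemma~\ref{lem:match}, and $\E\dim(\Lambda\cap\mathbf W_h)=o(n)$ for every test. Fix $\delta\in(0,\frac13)$ and take $M$ from that lemma. The tests are drawn independently of $(\Lambda,M)$ given $\mathbf T$. Since $\dim(M\cap\mathbf W_h)\leq\dim(\Lambda\cap\mathbf W_h)+\dim(M/(M\cap\Lambda))$, we have
\begin{equation}\label{eq:M}
\E\dim M\geq mn-O(\delta n)-o(n),\qquad \E\dim(M\cap\mathbf W_h)\leq O(\delta n)+o(n)\quad(h\geq4).
\end{equation}
Here and below, the constants in $O(\cdot)$ depend only on the rule system.

Define a tagged graph on $[n]$ as follows. Each link of $M$ that joins an out-port at $i$ to an in-port at $j$ with the same tag $d$ gives an edge $i\to j$ with tag $d$. We bound the defect of this graph by the three kinds of tests.
\begin{itemize}
\item Every link whose ports have different tags lies in a tag test. By~\eqref{eq:M}, the expected number of edges is at least $mn-O(\delta n)-o(n)$.
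\item Consider two edges of one group with a common tail. Their out-ports are the pair chosen by $\mathbf W_4$ at that position with probability at least $|T|^{-2}$. In that case the sum of their links lies in $\mathbf W_4$. Different positions give vectors with disjoint supports. Hence the expected number of such pairs of edges is $O(\delta n)+o(n)$. The test $\mathbf W_5$ gives the same bound for common heads, after rescaling the links.
\item Consider a walk that violates a rule with $L$ steps. Call it selected if, for each $j$, its $j$th edge leaves through the port $u_j$ and arrives through the port $v_j$ chosen at the respective positions, and if $\one_{u_1}$ is present at its start and $\one_{v_L}$ at its end. For a closed rule, these two ends are different positions. The walk is therefore selected with probability at least $g^{-2L}/4$. Its links can then be scaled one after another so that their sum lies in the rule test. A selected walk is determined by any one of its edges, because the tags of the route are distinct and each port belongs to at most one link. Different selected walks thus give nonzero vectors with disjoint supports. Hence the expected number of violating walks is $O(\delta n)+o(n)$.
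\end{itemize}
Every integer $i\geq0$ satisfies $|i-1|\leq1-i+2\binom i2$. Apply this to all in-degrees and out-degrees. The three bounds show that the expected defect is $O(\delta n)+o(n)$. As $\delta$ is arbitrary, there are tagged graphs with arbitrarily small defect per vertex.

\emph{Part d) Conclusion.} Apply the construction to the rule system of Lemma~\ref{lem:rule}. Parts b) and c) show that $\Csk(\src,\Gamma)<R$ if and only if the machine does not halt. Measured in bits, $\Gamma$ and $R$ are rational multiples of $\log_2q$, so they are computable.

Definition~\ref{def:ach} implies $\Csk(\src,\Gamma)=\inf_{\Gamma'>\Gamma}\Csk(\src,\Gamma')$. Grouping $j$ symbols into one gives a source $\src^j$ of the same kind, with $\Csk(\src^j,j\Gamma')=j\Csk(\src,\Gamma')$. An algorithm with a fixed additive error would therefore approximate $\Csk(\src,\Gamma')$ to any precision for every rational $\Gamma'>0$. Searching over all rational $\Gamma'>\Gamma$ and all precisions would certify $\Csk(\src,\Gamma)<R$ whenever this is true. The non-halting machines would then be recursively enumerable, which is false.
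\end{proof}

\section{Conclusion}\label{sec:con}

The single-letter SK capacity formula for degraded compound sources holds for arbitrary sets of marginals, provided that limits of states are included. Under a constraint on the public rate, the answer depends on the number of channels compatible with one marginal. Two receiver channels, or one eavesdropper channel, always admit a single-letter formula. Three receiver channels and two eavesdropper channels make the capacity uncomputable, although the same sources have the elementary capacity~\eqref{eq:full} when the rate is unlimited. The alphabets in this construction grow with the Turing machine. Formula~\eqref{eq:sl} holds for every degraded source with $|\cc X|=2$, and the smallest alphabet on which it fails remains to be determined.

\end{document}
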